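\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Simple zeros for cubic $L$--functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $q\equiv 2 \pmod 3$. We prove that for $100\%$ of the primitive cubic characters over $\F_q[T]$, every zero of the associated $L$-function is simple. The same holds for characters of any odd prime order $\ell$ in the non-Kummer setting, with no condition on the size of $q$. We show that many $\ell$-adic digits of a matrix presenting Frobenius are equidistributed, building on ideas of Smith. We then rule out multiple zeros at all points at once, using an integer invariant whose mean decays geometrically as the digits are revealed.
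\end{abstract}

\maketitle

\section{Introduction}

Two basic conjectures about a Dirichlet $L$-function are that it does not vanish at $s=1/2$, as predicted by Chowla, and that all its zeros are simple. Over $\F_q[T]$ one expects both to hold for almost all members of a family. When $q$ is large in terms of the genus, results of this kind follow from monodromy, as in the work of Chavdarov \cite{Cha} and Kowalski \cite{Kow}. The analogue of the number field problem is the case of fixed $q$.

For fixed $q$, analytic methods give positive proportions. David, Florea, and Lal\'in \cite{DFL} proved that a positive proportion of cubic $L$-functions do not vanish at $s=1/2$ when $q\equiv2\pmod 3$, and Hong \cite{Hong} has since given lower bounds for orders $3$, $4$ and $6$. For quadratic characters, Bui and Florea \cite{BF} showed that on average more than two thirds of the zeros are simple. Ellenberg, Li, and Shusterman \cite{ELS} approached non-vanishing through congruences. Recently Koymans, Pagano, and Shusterman \cite{KPS} and Shen \cite{Shen} proved central non-vanishing for $100\%$ of quadratic characters, by adapting Smith's method for Selmer groups \cite{Smi}. These arguments examine one point which is given in advance.

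We settle the density-one form of the simplicity conjecture for the family of \cite{DFL}, and for its analogues of higher order. Let $\ell$ be an odd prime, let $q\not\equiv0,1\pmod\ell$ be a prime power, and let $o\ge2$ be the order of $q$ modulo $\ell$. Let $\mathcal C(n)$ be the set of primitive Dirichlet characters of order $\ell$ over $\F_q[T]$ whose conductor has degree $n$. It is empty unless $o\mid n$. For $\ell=3$ these are the cubic characters of genus $n-2$.

\begin{thm}\label{main}
As $n\to\infty$ through multiples of $o$,
\[
\#\{\chi\in\mathcal C(n): L(s,\chi)\text{ has a multiple zero}\}\ll \frac{\#\mathcal C(n)}{(\log n)^{1/5}}.
\]
\end{thm}

Throughout, implied constants depend only on $q$ and $\ell$. Let $K_\chi$ be the cyclic extension of $\F_q(T)$ attached to $\chi$.

\begin{cor}\label{cor}
For all but a proportion $O((\log n)^{-1/5})$ of the $\chi\in\mathcal C(n)$, we have
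\[
\sum_{f\ \mathrm{monic},\ \deg f=d}\mu(f)\chi(f)=O_\chi(q^{d/2}),
\]
and $\operatorname{rank}A(K_\chi)\le 2(\ell-1)\dim A$ for every abelian variety $A$ over $\F_q$.
\end{cor}

The difficulty in Theorem \ref{main} is that a multiple zero can lie anywhere. Its position depends on $\chi$, and it may generate a wildly ramified extension of $\Q_\ell$ of unbounded degree, so there is no fixed Galois module whose Selmer groups one can study. We work instead with a power series which vanishes on all matrices having a two-dimensional kernel at some point. We follow the degree of its reduction on smaller and smaller $\ell$-adic boxes.

Several ingredients come from earlier work. The presentation of Frobenius by Fox calculus is in the spirit of Ihara \cite{Iha} and Morishita \cite{Mor}, and Lemma \ref{cyclic} is a twisted form of Milnor's cyclic symmetry \cite{Mil}. Isolating a higher symbol by differencing over a cube of primes, with repeated use of Cauchy--Schwarz, is Smith's idea; see \cite{Smi,KP,KPS}. The use of degrees on nested boxes is modelled on Oesterl\'e \cite{Oes}.

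We do not treat the Kummer case $q\equiv1\pmod\ell$. Nor do we exclude common zeros of $L(s,\chi)$ and $L(s,\overline\chi)$, or prove linear independence of the zeros. The method says nothing about number fields.

\subsection{Statement of the results}

Put $\Lambda=\log n$ and $B=\exp(\Lambda^{1/10})$. Let $d_1,\dots,d_k$ be the degrees of the primes dividing the conductor of $\chi$. We call $d_i$, or the index $i$, \emph{large} if $d_i\ge B$, and \emph{small} otherwise. The list of degrees is \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] We have $k\le\Lambda^2$, at most $\Lambda^{3/10}$ degrees are small, and the large degrees are distinct. Also $\gcd(d_i,d_j)\le\Lambda^3$ for $i\ne j$, and no $d_i$ is divisible by a power of $\ell$ exceeding $\Lambda^2$.
\item[(T2)] Every $e\le\Lambda^{2/5}$ divides at least $\Lambda^{1/2}$ large degrees.
\item[(T3)] Every $e>\Lambda^{2/5}$ divides $d_i$ for at most one small $i$. If there is such an $i$, and $e\mid\ell^f-1$ with $f\ge1$, then $\ell^f\ge\Lambda^{10}$.
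\item[(T4)] Let $e\mid 2o$. Among the degrees divisible by $e$, those which are large and prime to $\ell$ outnumber the others by at least $\Lambda^{1/2}$.
\end{enumerate}

\begin{prop}\label{typical}
The degrees are typical for all but a proportion $O(\Lambda^{-1/5})$ of $\mathcal C(n)$.
\end{prop}

With $u=q^{-s}$, write $L(s,\chi)=\LL(u,\chi)=(1-u)\prod_{i=1}^{n-2}(1-\alpha_iu)$, where $|\alpha_i|=\sqrt q$. Fix an embedding $\overline\Q\subset\overline\Q_\ell$. Each inverse root $\alpha_i$ then has a residue in $\overline\F_\ell^{\,*}$.

\begin{thm}\label{residue}
Fix a typical list of degrees and $\zeta\in\overline\F_\ell^{\,*}$. Among the $\chi\in\mathcal C(n)$ with these degrees, the proportion having a multiple inverse root with residue $\zeta$ is $O(\Lambda^{-9})$. It is zero unless $\zeta^{d_i}=1$ for at least two indices $i$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}
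By (T1), a residue which can occur in Theorem \ref{residue} has order at most $\Lambda^3$. There are at most $\Lambda^6$ such residues. With Proposition \ref{typical}, the exceptional proportion is $O(\Lambda^{-1/5}+\Lambda^{-3})$. \qed

The first claim of Corollary \ref{cor} follows by expanding $1/\LL(u,\chi)$ in partial fractions. For the second, the $\LL(u,\chi^j)$ with $\ell\nmid j$ are Galois conjugate, so each Frobenius eigenvalue of the Jacobian $J_\chi$ of $K_\chi$ has multiplicity at most $\ell-1$. The rank of $A(K_\chi)$ is that of $\operatorname{Hom}_{\F_q}(J_\chi,A)$, which by \cite{Tate} is the number of pairs of equal eigenvalues of $J_\chi$ and $A$.

\subsection{Overview of the paper}
Section \ref{background} proves Proposition \ref{typical} and constructs the Frobenius matrix. Section \ref{setting} deduces Theorem \ref{residue} from three propositions. These concern the distribution of the digits, the shape of approximate kernel vectors, and the decay of the degree. They are proved in Sections \ref{technical}, \ref{kernels} and \ref{degree}.

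\section{Background}\label{background}

The conductor of a character of order $\ell$ is square-free, and its prime factors have degree divisible by $o$. Each such prime carries $\ell-1$ characters of order $\ell$. Since $\ell\nmid q-1$, all these characters are even. We also view them as Galois characters which are trivial on a decomposition group at $\infty$.

\subsection{The degrees of the prime factors}

\begin{proof}[Proof of Proposition \ref{typical}]
Let $\theta=(\ell-1)/o$, a positive integer. By the Prime Polynomial Theorem,
\[
\prod_{o\mid\deg P}\big(1+(\ell-1)y^{\deg P/o}\big)=(1-q^oy)^{-\theta}F(y),
\]
where $F$ is analytic for $|y|<q^{-o/2}$ and $F(q^{-o})>0$. So $\#\mathcal C(n)=Cq^nn^{\theta-1}(1+O(1/n))$ for $o\mid n$, with $C>0$. Let $j\le2$. The probability that $j$ given primes, of degrees divisible by $o$ and of total degree $d$, divide the conductor is then $O(q^{-d})$. If their degrees lie in $[B,n/\Lambda^2]$, it is $(\ell-1)^jq^{-d}(1+O(\Lambda^{-2}))$.

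The first estimate bounds the expected number of prime factors of degree $d$ by $O(1/d)$, and that of pairs of degrees $d,d'$ by $O(1/dd')$. By Markov's inequality, (T1) fails with probability $O(\Lambda^{-1/5})$. The first part of (T3) fails with probability $\ll\sum_{e>\Lambda^{2/5}}(\Lambda^{1/10}/e)^2\ll\Lambda^{-1/5}$. By the divisor bound, only $\Lambda^{o(1)}$ integers $e$ divide some $\ell^f-1<\Lambda^{10}$. Each one exceeding $\Lambda^{2/5}$ divides a small degree with probability $O(\Lambda^{-3/10})$, which handles the second part.

By the second estimate, the number of degrees in a given subset of $[B,n/\Lambda^2]$ has variance at most a constant times its mean. For the multiples of $e\le\Lambda^{2/5}$ the mean is $\asymp\Lambda/e$. So (T2) fails with probability $\ll\sum_{e\le\Lambda^{2/5}}e/\Lambda\ll\Lambda^{-1/5}$. For (T4), the means for degrees prime to $\ell$ and divisible by $\ell$ are $\asymp\Lambda$, and their ratio tends to $\ell-1\ge2$. On average $O(\Lambda^{1/10})$ degrees lie outside $[B,n/\Lambda^2]$. Hence (T4) also fails with probability $O(\Lambda^{-1/5})$.
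\end{proof}

From now on we fix a typical list of degrees, and $n$ is sufficiently large.

\subsection{The Frobenius matrix}

Let $\omega$ be a primitive $\ell$th root of unity and put $\lambda=\omega-1$. Normalize the $\ell$-adic valuation by $v(\lambda)=1$.

Consider the maximal pro-$\ell$ extension of $\overline\F_q(T)$. Let $\Pi$ be its Galois group over $\overline\F_q(T)$, and $\Gamma$ its Galois group over $\F_q(T)$. At a place above $\infty$, fix an inertia generator $\gamma_\infty$ and an arithmetic Frobenius $\sigma\in\Gamma$, so that
\begin{equation}\label{infinity}
\sigma\gamma_\infty\sigma^{-1}=\gamma_\infty^q.
\end{equation}
For each $x\in\overline\F_q$, fix a place above $x$ and an arithmetic Frobenius $\phi_x\in\Gamma$ there. For $c\in\F_\ell^*$, fix an inertia generator $\gamma_{x,c}$ at this place such that $\gamma_\infty$ and $\gamma_{x,c}^c$ agree on $(T-x)^{1/\ell}$.

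Let $x_i$ be a root of the $i$th prime of the conductor, and let $c_i\in\F_\ell^*$ and $h_i\in\Pi$. For $0\le l<d_i$ put
\[
\gamma_{i,l}=\sigma^lh_i\gamma_{x_i,c_i}h_i^{-1}\sigma^{-l},\qquad w_i=\sigma^{d_i}h_i\phi_{x_i}^{-1}h_i^{-1}\in\Pi.
\]
Then
\begin{equation}\label{relation}
\sigma\gamma_{i,d_i-1}\sigma^{-1}=w_i\,\gamma_{i,0}^{q^{d_i}}\,w_i^{-1}.
\end{equation}
The rule $\chi(\gamma_{i,l})=\omega$ gives a bijection between the tuples $(c_i)$ and the characters of order $\ell$ with this conductor.

We choose $\chi$ uniformly among the characters with the given degrees, the roots $x_i$ uniformly, and the $h_i$ from Haar measure. Write $Z_i=(x_i,h_i)$. We condition once and for all on the $c_i$, and on the $Z_i$ with $i$ small. The large degrees are distinct, so the remaining $Z_i$ are independent, with $x_i$ uniform among the elements of degree $d_i$.

For a set $S$ of indices, let $\Pi_S$ be the largest quotient of $\Pi$ unramified outside $\infty$ and the primes indexed by $S$. It is the free pro-$\ell$ group on the $\gamma_{j,l}$ with $j\in S$; see \cite[XIII, 2.12]{SGA}. We use the Magnus expansion $\gamma_{j,l}\mapsto1+X_{j,l}$ in non-commuting variables over $\Z_\ell$. The coefficient of a word in $w_i$ depends only on $Z_i$ and on the $Z_j$ for which $j$ occurs in the word.

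Define a $k\times k$ matrix over $\Z_\ell[\omega][u]$ by
\begin{equation}\label{matrix}
M_{ij}(u)=\mathbf 1_{i=j}\big(u^{d_i}-\chi(w_i)\big)+\sum_{s\ge1}\lambda^s\sum_{0\le l<d_j}m_s(i;j,l)\,u^l,
\end{equation}
where $m_s(i;j,l)$ is the sum of the coefficients in $w_i$ of the words of length $s$ ending in $X_{j,l}$. In particular,
\begin{equation}\label{modlambda}
M(u)\equiv\operatorname{diag}(u^{d_i}-1)\pmod\lambda.
\end{equation}

\begin{lem}\label{corank}
Suppose that $\LL(u,\chi)$ has a multiple inverse root with residue $\zeta$. Then it also has one with residue $q/\zeta$. Moreover, $\dim\ker M(a)\ge2$ for some $a\in\overline\Z_\ell$ with residue $\zeta$.
\end{lem}

\begin{proof}
An inertia element of $\operatorname{Gal}(\overline\Q_\ell/\Q_\ell)$ which inverts $\omega$ carries the inverse roots for $\chi$ to those for $\overline\chi$, preserving residues and multiplicities. The latter are the $q/\alpha_i$. This gives the first claim, and shows that we need not distinguish $\chi$ from $\overline\chi$ in the second.

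Let $S=\{1,\dots,k\}$. Let $\partial:\Pi_S\to\mathcal M$ be the universal continuous map to a $\Z_\ell[\omega]$-module with $\partial(gh)=\partial g+\chi(g)\partial h$. The module $\mathcal M$ is free on the $\partial\gamma_{j,l}$, and we let $u$ act through conjugation by $\sigma$. Since $q^{d_i}\equiv1\pmod\ell$, applying $\partial$ to \eqref{relation} gives
\[
u^{d_i}\partial\gamma_{i,0}=\chi(w_i)\,\partial\gamma_{i,0}-\lambda\,\partial w_i.
\]
The coefficient of $\partial\gamma_{j,l}$ in $\partial w_i$ is $\sum_s\lambda^{s-1}m_s(i;j,l)$. So the rows of $M(u)$ present $\mathcal M$ over $\Z_\ell[\omega][u]$.

After inverting $\ell$, the module $\mathcal M$ is an extension of a line by an isotypic part of the abelianization of $\ker(\chi|_{\Pi_S})$. That part surjects onto the $\chi$-part or the $\overline\chi$-part of the Tate module of $J_\chi$. Frobenius acts semisimply on the Tate module \cite{Tate}, and its eigenvalues on this part are the inverse roots. A multiple one, $a$, therefore gives $\dim\operatorname{coker}M(a)\ge2$.
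\end{proof}

\begin{lem}\label{weil}
Let $i$ be large. Let $G$ be a finite quotient of $\Pi$, ramified at no more than $2n+1$ points, none of degree $d_i$. If $F:G\to\mathbb C$ has mean zero and $|F|\le1$, then $\E_{Z_i}F(w_i)\ll|G|\,n\,q^{-d_i/2}$.
\end{lem}

\begin{proof}
Write $d=d_i$. By Fourier inversion, it suffices to show that $\E\rho(w_i)$ has operator norm $O(nq^{-d/2})$ for each non-trivial irreducible unitary representation $\rho$ of $G$. We have $w_i=(\sigma^dh_i\sigma^{-d})(\sigma^d\phi_{x_i}^{-1})h_i^{-1}$. By Schur's lemma, the average over $h_i$ vanishes unless $\rho$ is isomorphic to its conjugate by $\sigma^d$.

In that case $\rho$ extends to a representation with finite image of the Galois group over $\F_{q^d}(T)$, and the average is $\rho(\sigma^d)\operatorname{tr}\rho(\phi_{x_i}^{-1})/\dim\rho$. The extension is tame, geometrically irreducible and non-trivial. By Weil's Riemann Hypothesis for its Artin $L$-function, the sum of the traces over the unramified $x\in\F_{q^d}$ is $O(nq^{d/2}\dim\rho)$. Only $O(q^{d/2})$ of these $x$ have degree less than $d$.
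\end{proof}

\section{Setting and proof of Theorem \ref{residue}}\label{setting}

\subsection{Setting}
Let $I=\{i:\zeta^{d_i}=1\}$. If $|I|\le1$, then Lemma \ref{corank} and \eqref{modlambda} rule out a multiple inverse root with residue $\zeta$. So assume $|I|\ge2$. Then the order $e$ of $\zeta$ is at most $\Lambda^3$, and the field $\F=\F_\ell(\zeta)$ satisfies $\log|\F|\ll\Lambda^3$. By Lemma \ref{corank} we may also assume $\zeta\ne q$. Put $\zeta'=q/\zeta$, so that $\zeta'\neq1$. We use the same letter for $\zeta$ and its Teichm\"uller lift, and write $\OO=\Z_\ell[\omega,\zeta]$ and $z=u-\zeta$.

We call $\zeta$ \emph{special} if $\zeta=1$ or $\zeta^2=q$. In that case let $V$ be the set of large $i$ with $\ell\nmid d_i$. Otherwise let $V$ be the set of all large $i$. Put $H=V\cap I$. Let $W$ be the diagonal matrix with entries $\lambda$ on $V$ and $1$ elsewhere.

Let $n_i$ be the multiplicity of $\zeta$ as a root of $u^{d_i}-1$ in characteristic $\ell$, and set
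\[
D=\sum_in_i\le\Lambda^4,\qquad m=\lfloor\Lambda^{1/20}\rfloor,\qquad N=(m+3)D.
\]
Note that $|V|>m$, by (T4). Let $M^\flat$ be the remainder of $M$ modulo $z^N$. For $2\le t\le m$, truncate the $\lambda$-adic expansions of its coefficients to write
\[
M^\flat=M_t+\lambda^{t+2}W^{-1}\delta_tW^{-1}.
\]
Here $\delta_t$ has entries in $\OO[z]$, and $M_t$ depends only on $WM^\flat W$ modulo $\lambda^{t+2}$. For an integral matrix $\delta(u)$, we denote by $\delta^\circ$ the reduction of the $H\times H$ block of $\delta(\zeta)$. The matrix units are written $E_{ij}$.

\begin{prop}\label{digits}
For odd $t$ with $3\le t\le m$, there is an $\F_\ell$-subspace $\mathcal E_t\subset\F^{H\times H}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $E\in\mathcal E_t$, the laws of $(M_t,\delta_t^\circ)$ and $(M_t,\delta_t^\circ+E)$ differ by at most $\exp(-B^{1/3})$ in total variation.
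\item[(b)] For all distinct indices in $H$, the $\F$-span of $\mathcal E_t$ contains $E_{ij}$ if $\zeta$ is not special, $c_jE_{ij}+c_iE_{ji}$ if $\zeta^2=q$, and $E_{ij}-E_{ip}$ if $\zeta=1$.
\end{enumerate}
\end{prop}

Let $\Omega\supset\overline\Q_\ell$ be a complete algebraically closed valued field whose residue field $\kappa$ has infinite transcendence degree. A vector over $\Omega$ is \emph{primitive} if the least valuation of its coordinates is $0$.

\begin{prop}\label{spread}
There is an event $\mathcal R$, determined by $M_2$ and of probability $1-O(\Lambda^{-9})$, on which the following holds. Let $t\ge2$, let $a\in\Omega$ with $v(a-\zeta)>0$, and let $x$ be a primitive vector killed modulo $\lambda^{t+2}$ by $WM_t(a)W$ or by its transpose. Then the reduction of $x$ is supported on $H$. If $\zeta$ is special, the reduction has at least three non-zero coordinates.
\end{prop}

\begin{prop}\label{decay}
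There are integers $\Delta_t\ge0$, determined by $M_t$, with the following properties.
\begin{enumerate}
\item[(a)] We have $9D^2\ge\Delta_2\ge\Delta_3\ge\dots\ge\Delta_m$.
\item[(b)] If $\LL(u,\chi)$ has a multiple inverse root with residue $\zeta$, then $\Delta_m\ge1$.
\item[(c)] Suppose that $\mathcal R$ holds and $t$ is odd, with $3\le t<m$. Then $\Delta_{t+1}\le\varphi(\delta_t^\circ)$ for a function $\varphi:\F^{H\times H}\to[0,\Delta_t]$ which is determined by $M_t$ and has mean at most $\Delta_t/\ell$ on every coset of $\mathcal E_t$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{residue}}
For odd $t$ with $3\le t<m$, Propositions \ref{digits}(a) and \ref{decay}(c) give
\[
\E(\Delta_{t+1}\mathbf 1_{\mathcal R})\le\frac1\ell\,\E(\Delta_t\mathbf 1_{\mathcal R})+O\big(D^2\exp(-B^{1/3})\big).
\]
For even $t$ we use $\Delta_{t+1}\le\Delta_t$. By Proposition \ref{decay}(b), the probability of a multiple inverse root with residue $\zeta$ is at most
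\[
O(\Lambda^{-9})+\E(\Delta_m\mathbf 1_{\mathcal R})\ll\Lambda^{-9}+D^2\ell^{-m/2}+mD^2\exp(-B^{1/3})\ll\Lambda^{-9}.\qed
\]

\section{A reciprocity law and the distribution of the digits}\label{technical}

Let $U$ be a set of $t+1$ indices. A function of the $Z_j$ is \emph{$U$-local} if there is some $j\in U$ on whose $Z_j$ it does not depend. A \emph{marking} assigns to each $j\in U$ an element $\eta_j\in\F$, with $\eta_j^{d_j}=1$ and $\prod_{j\in U}\eta_j=q$. For distinct $j_1,\dots,j_s\in U$ and a Magnus series $f$, put
\[
\langle f\rangle_{j_1,\dots,j_s}=\sum_{l_1,\dots,l_s}\eta_{j_1}^{l_1}\cdots\eta_{j_s}^{l_s}\cdot\big(\text{coefficient of }X_{j_1,l_1}\cdots X_{j_s,l_s}\text{ in }f\big)\in\F.
\]
On $\Pi$, this is the corner entry of a homomorphism to the unitriangular matrices of size $s+1$ over $\F$. It is obtained by sending $X_{j_r,l}$ to $\eta_{j_r}^lE_{r,r+1}$ and the other variables to $0$.

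\begin{lem}\label{cyclic}
For any marking and any ordering $j_0,\dots,j_t$ of $U$, the difference
\[
c_{j_0}\langle w_{j_0}\rangle_{j_1,\dots,j_t}-c_{j_t}\langle w_{j_t}\rangle_{j_0,\dots,j_{t-1}}
\]
is a fixed polynomial in at most $10^{t+1}$ $U$-local functions with values in $\F$. If $t=1$, it is zero.
\end{lem}

\begin{proof}
Work in the Magnus algebra of $\Pi_U$ over $\F_\ell$, modulo the words in which some index $j$ occurs twice. By \eqref{relation}, $\sigma$ acts on this algebra by $X_{j,l}\mapsto X_{j,l+1}$ for $l<d_j-1$, and $X_{j,d_j-1}\mapsto w_jX_{j,0}w_j^{-1}$. Put $\Theta=\gamma_\infty-1$. By \eqref{infinity},
\[
\sigma(\Theta)=(1+\Theta)^q-1.
\]
Comparing linear terms, the coefficient of $X_{j,l}$ in $\Theta$ is $q^{-l}c_j$. We apply $\langle\,\cdot\,\rangle=\langle\,\cdot\,\rangle_{j_0,\dots,j_t}$ to both sides. The right side gives $q\langle\Theta\rangle$, plus products of values of $\Theta$ on proper intervals of the ordering.

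On the left, the words of $\Theta$ of length $t+1$ contribute $(\prod\eta_j)\langle\Theta\rangle=q\langle\Theta\rangle$. The words of length one contribute $q\sum_jc_j\langle w_jX_{j,0}w_j^{-1}\rangle$. Here $j=j_t$ gives $qc_{j_t}\langle w_{j_t}\rangle_{j_0,\dots,j_{t-1}}$. The index $j=j_0$ gives $-qc_{j_0}\langle w_{j_0}\rangle_{j_1,\dots,j_t}$, plus products of values of $w_{j_0}$ on shorter intervals.

For the words of intermediate length, we cut the ordering into intervals, one for each letter. An interval of length one sums the letter $X_{j,l}$ against $\eta_j^{l+1}$. A longer interval forces $l=d_j-1$, and contributes values of $w_j^{\pm1}$.

So all the remaining terms on both sides are polynomials in two kinds of functions. The first are the values of some $w_j^{\pm1}$ on an interval which, together with $j$, does not exhaust $U$. The second are the coefficients of $\Theta$ on a proper subsequence, with each $l$ either summed against $\eta_j^l$ or set equal to $d_j-1$. These are $U$-local, and there are at most $2(t+1)^3+3^{t+1}$ of them.

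If $t=1$, the only remaining term is $\binom q2\langle\Theta\rangle_{j_0}\langle\Theta\rangle_{j_1}$. Now $\langle\Theta\rangle_j=c_j\sum_l(\eta_j/q)^l$ vanishes unless $\eta_j=q$. This cannot hold for both indices, since $q^2\ne q$ in $\F_\ell$.
\end{proof}

Now let $U\subset V$ and $3\le t\le m$, and fix $i\in U$. By a \emph{bracket} we mean an iterated commutator of $t$ variables $X_{j,l}$, one for each $j\in U\setminus\{i\}$. Let $\psi$ be a non-trivial additive character of $\F_\ell$.

\begin{lem}\label{box}
Let $f$ be an $\F_\ell$-valued, $\F_\ell$-linear function of at most $(t+1)!$ of the functionals $\langle\,\cdot\,\rangle$ attached to markings and to orderings of $U\setminus\{i\}$. Suppose that $f$ is non-zero on some bracket. Let $\mathbf Y$ be a tuple of $U$-local functions which takes at most $\exp(B^{1/2})$ values. Then
\[
\sum_{\mathbf y}\big|\E\big(\psi(f(w_i))\mathbf 1_{\mathbf Y=\mathbf y}\big)\big|\le\exp(-B^{1/2}).
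\]
\end{lem}

\begin{proof}
Condition on the $Z_j$ with $j\notin U$. The indicator is a product over $j\in U$ of functions bounded by $1$, of which the $j$th does not depend on $Z_j$. Applying Cauchy--Schwarz once for each $j$, we bound the $2^{t+1}$th power of each term by
\[
\E_{(Z_j^0,Z_j^1)_{j\ne i}}\big|\E_{Z_i}F(w_i)\big|^2,\qquad F(w)=\psi\Big(\sum_{\epsilon\in\{0,1\}^t}(-1)^{|\epsilon|}f_\epsilon(w)\Big).
\]
Here $Z_j^0,Z_j^1$ are independent copies of $Z_j$, and $f_\epsilon$ is $f$ formed with the $Z_j^{\epsilon_j}$.

Apart from an event of probability $O(n^2q^{-B})$, the $2t$ primes involved are distinct. Let $\beta\in\Pi$ be the group commutator, in the generators belonging to $\epsilon=0$, which corresponds to a bracket where $f\ne0$. Replacing $w$ by $w\beta$ adds a non-zero constant to $f_0(w)$. It does not change the other $f_\epsilon(w)$, because $\beta$ becomes trivial when one of its primes is made unramified. Thus $F$ has mean zero.

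The function $F$ factors through a subgroup $G$ of a product of unitriangular groups, with $\log|G|\le2^t(t+1)!\,t^2\log|\F|=B^{o(1)}$. By Lemma \ref{weil}, each term of our sum is at most $q^{-B/2^{m+2}}\le\exp(-2B^{1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{digits}]
Let $i\ne j$ be in $H$, and let $U=\{i,j,p_1,\dots,p_{t-1}\}\subset V$.

In the $(a,b)$ entry of $WMW$, a word of length $s$ in \eqref{matrix} appears with the factor $\lambda^{s+\mathbf 1_V(a)+\mathbf 1_V(b)}$. Its coefficient involves at most $s-1+\mathbf 1_V(a)+\mathbf 1_V(b)$ indices from $V$. So every word which affects $M_t$ involves at most $t$ such indices, and its coefficient is $U$-local. The term $\chi(w_a)$ is a product of functions of at most two indices each. Finally, the only words affecting $\delta_t^\circ$ which involve all of $U$ contribute
\[
s_{ab}=\sum_{\pi}\langle w_a\rangle_{\pi,b}
\]
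to the entries $(a,b)$ with $a\ne b$ in $U\cap H$. Here $\pi$ runs over the orderings of $U\setminus\{a,b\}$. The marking is $\zeta$ at $b$, $\zeta'$ at $a$, and $1$ elsewhere.

By Lemma \ref{cyclic}, we can rotate each ordering until $i$ comes first. This expresses the matrix $(s_{ab})$ as $\mathbf s(w_i)$ plus a function of $U$-local quantities, where $\mathbf s$ is a linear combination of functionals as in Lemma \ref{box}.

Group the $U$-local terms of $M^\flat$ modulo $\lambda^{m+3}$ according to the first index of $U$ that they omit. Collect these sums, the factors of the $\chi(w_a)$, and the functions from Lemma \ref{cyclic} into a tuple $\mathbf Y$. It takes $\exp(B^{o(1)})$ values, and it determines both $M_t$ and $\delta_t^\circ-\mathbf s(w_i)$.

Let $E$ be the value of $\mathbf s$ on a bracket. An additive character of $\F^{U\times U}$ is either trivial on $E$, or covered by Lemma \ref{box}. By Fourier inversion, translating $\mathbf s(w_i)$ by $E$ changes the law of $(\mathbf Y,\mathbf s(w_i))$ by at most $2|\F|^{(t+1)^2}\exp(-B^{1/2})$. Define $\mathcal E_t$ as the $\F_\ell$-span of all such $E$, for all $i$ and $U$; it is zero if $|H|\le1$. Its dimension is $\Lambda^{O(1)}$, so (a) follows from the triangle inequality.

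For (b), we evaluate $\mathbf s$ at
\[
\beta=[Y_{p_1},[Y_{p_2},\dots,[Y_{p_{t-1}},Y_j]\dots]],\qquad Y_p=\sum_ly_{p,l}X_{p,l},\quad y_{p,l}\in\F.
\]
The values $Y_p(\eta)=\sum_ly_{p,l}\eta^l$ at distinct $d_p$th roots of unity $\eta\in\F$ can be prescribed freely. For $p\ne j$, take $Y_p(1)=1$ and all the other values zero.

If $\zeta\ne1$, then $\zeta$ and $\zeta'$ both differ from $1$, and only the entries $(i,j)$ and $(j,i)$ survive. Exactly one monomial of $\beta$ ends in $Y_j$, and exactly one begins with it. So these two entries are
\[
Y_j(\zeta)\qquad\text{and}\qquad(-1)^{t-1}(c_i/c_j)\,Y_j(\zeta').
\]
This gives $E_{ij}$ when $\zeta\ne\zeta'$. When $\zeta=\zeta'$, it gives $c_jE_{ij}+c_iE_{ji}$, since $t$ is odd.

If $\zeta=1$, take also $Y_j(1)=1$ and $Y_j(q)=0$. Every row $a\ne i$ vanishes, because $a$ is marked by $q$. The entry $(i,b)$ is the sum of the coefficients of the monomials of $\beta$ ending in $Y_b$. The coefficients of any commutator sum to zero, so $\mathbf s(\beta)=E_{ij}-E_{ip_{t-1}}$.
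\end{proof}

\section{Approximate kernels}\label{kernels}

In this section we prove Proposition \ref{spread}. For $i\ne j$ in $I$ and $\eta\in\{\zeta,\zeta'\}$, let $r_{ij}(\eta)$ be $\langle w_i\rangle_j$, with $j$ marked by $\eta$. Then $M_t(a)_{ij}/\lambda$ reduces to $r_{ij}(\zeta)$. The case $t=1$ of Lemma \ref{cyclic} gives $c_jr_{ji}(\zeta)=c_ir_{ij}(\zeta')$.

Let $\mathcal R$ be the event that the columns of
\begin{equation}\label{rank}
\big(r_{ij}(\eta)\big)_{i\in H\setminus J,\ j\in(I\setminus V)\cup J}
\end{equation}
are linearly independent for both values of $\eta$. We require this for $J=\emptyset$ and, if $\zeta$ is special, for every $J\subset H$ with $|J|\le2$. This event is determined by $M_2$.

Suppose that \eqref{rank} has $R$ rows and $C\ge1$ columns. Given the $Z_j$ of the columns, the rows are independent. By Lemma \ref{weil}, each is uniform on $\F^C$ up to $q^{-B/3}$ in total variation. So the columns are dependent with probability $O(|\F|^{C-1-R}+q^{-B/4})$.

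If $\zeta$ is special, then $R-C\ge\Lambda^{1/2}-4$ by (T4). If it is not special and $e\le\Lambda^{2/5}$, then $R-C\ge\Lambda^{1/2}-\Lambda^{3/10}$ by (T1) and (T2). In the remaining case, (T3) gives $C=1$, $R\ge1$ and $|\F|\ge\Lambda^{10}$. Hence $\mathcal R$ fails with probability $O(\Lambda^{-9})$.

Now assume $\mathcal R$. We treat $WM_t(a)W$; for the transpose one uses $\zeta'$ in place of $\zeta$. Put $A=M_t(a)$ and $y=Wx$, so that $Ay\equiv0\pmod{\lambda^3}$. Let $\nu=\min_iv(y_i)$, which lies in $[0,1]$. The off-diagonal entries of $A$ are divisible by $\lambda$, and $A_{ii}$ is a unit exactly when $i\notin I$. Therefore
\begin{equation}\label{outside}
v(y_i)\ge1+\nu\qquad(i\notin I).
\end{equation}
Suppose $\nu=0$. Since $v(y_i)\ge1$ on $V$, the minimum is attained on $I\setminus V$. Dividing the rows $i\in H$ of $Ay$ by $\lambda$ and reducing, we obtain a dependence among the columns of \eqref{rank} for $J=\emptyset$. So $\nu>0$. Together with \eqref{outside}, this shows that the support $J$ of the reduction of $x$ lies in $H$.

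Suppose that $\zeta$ is special and $|J|\le2$. We have $v(y_i)=1$ on $J$ and $v(y_i)>1$ on $V\setminus J$, so $\nu$ is attained on $(I\setminus V)\cup J$. By the condition on \eqref{rank}, there is a row $i\in H\setminus J$ in which these coordinates contribute a sum of valuation exactly $1+\nu$. All its other off-diagonal terms have larger valuation. Hence $v(A_{ii}y_i)=1+\nu$, and so $v(A_{ii})<\nu\le1$.

For every $j\in H$ we have $\ell\nmid d_j$, so $A_{jj}$ is congruent modulo $\lambda$ to a unit times $a-\zeta$. It follows that $v(A_{jj})=v(a-\zeta)<\nu$ for all $j\in H$. In a row $j\in J$, the diagonal term then has valuation less than $1+\nu$, while every other term has valuation at least $1+\nu$. This contradicts $Ay\equiv0\pmod{\lambda^3}$. \qed

\section{The decay of the degree}\label{degree}

In this section we prove Proposition \ref{decay}.

\subsection{A determinant}
Let $A(u)$ be a variable matrix of polynomials of degree less than $N$ in $z$. Let $A_0$ be the remainder of $\operatorname{diag}(u^{d_i}-1)$ modulo $z^N$. Let $\mathcal P$ be the power series ring over $\OO$ in the coefficients of $A-A_0$. By Weierstrass division, the quotient of $\mathcal P[[z]]^k$ by the rows of $A$ is free over $\mathcal P$ of rank $D$, with basis $z^l\mathbf e_i$ for $l<n_i$. In this basis, define
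\[
G(A,\xi)=\det(\xi,z\xi,\dots,z^{D-1}\xi)\in\mathcal P[\xi_1,\dots,\xi_k].
\]

Specialize to $\Omega$, with the coefficients of $A-A_0$ of positive valuation. Then $G$ vanishes precisely when $\xi$ fails to generate the quotient module over $\Omega[z]$. This happens precisely when some eigenfunctional of $z$ kills $\xi$. Thus
\begin{equation}\label{vanish}
G(A,\xi)=0\iff A(a)x=0\text{ and }\xi\cdot x=0\text{ for some }x\ne0\text{ and }v(a-\zeta)>0.
\end{equation}

Let $\delta$ be another variable matrix of polynomials of degree less than $N$, and put
\[
G_t(\delta,\xi)=G\big(M_t+\lambda^{t+2}W^{-1}\delta W^{-1},\ \lambda W^{-1}\xi\big).
\]
The \emph{content} of a non-zero power series is the least valuation of its coefficients. Its \emph{reduction} is obtained by dividing by that power of $\lambda$ and reducing. Let $\overline G_t$ be the reduction of $G_t$, which is a polynomial. We define $\Delta_t$ to be its total degree in the coefficients of $\delta$.

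\subsection{Proof of (a) and (b)}
Choose units $b_i\in\overline\Z_\ell$ with distinct residues. Among the $A\equiv A_0\pmod\lambda$ is a diagonal matrix whose entries for $i\in I$ are units times $z^{n_i}-\lambda b_i$. For this matrix, $G(A,(1,\dots,1))$ is, up to sign, the product of the pairwise resultants of these polynomials. Its valuation is $\sum_{i<j}\min(n_i,n_j)\le D^2$.

So if $\nu_s$ is the content of $G(M^\flat+\lambda^s\delta,\xi)$, then $\nu_1\le D^2$. For $s\ge1$, the coefficients of degree $r$ in $\delta$ are divisible by $\lambda^r$, so the reduction has degree at most $\nu_s$ in $\delta$.

We use the following observation. Suppose that the reduction of a series, viewed over the field of rational functions in $\xi$, vanishes to order $r$ at the residue of $\delta'$. By Taylor expansion, the substitution $\delta\mapsto\delta'+\lambda\delta$ raises the content by at most $r$, and the new reduction has degree at most $r$.

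This gives $\nu_{s+1}\le2\nu_s$, and so $\nu_4\le8D^2$. The matrices $M^\flat+\lambda^4\delta$ are among those allowed in $G_2$, and $G$ is homogeneous of degree $D$ in $\xi$. So the content of $G_2$, and hence $\Delta_2$, is at most $8D^2+D\le9D^2$. The observation also gives
\begin{equation}\label{mult}
\Delta_{t+1}\le\text{the order of vanishing of }\overline G_t\text{ at the residue of }\delta_t.
\end{equation}
This order is at most $\Delta_t$, which proves (a).

For (b), take $a$ from Lemma \ref{corank}. Since $\det M$ is a unit times $z^D$ modulo $\lambda$, we have $v(a-\zeta)\ge1/D$. Hence $M(a)\equiv M^\flat(a)\pmod{\lambda^{m+3}}$. The matrix $A=M^\flat+M(a)-M^\flat(a)$ therefore equals $M_m+\lambda^{m+2}W^{-1}\delta W^{-1}$ for an integral $\delta$. As $\dim\ker A(a)\ge2$, equation \eqref{vanish} gives $G_m(\delta,\xi)=0$ for every $\xi$. So the non-zero polynomial $\overline G_m$ must involve $\delta$.

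\subsection{Proof of (c)}
Assume $\mathcal R$. Let $\overline{\mathcal E}$ be the span of $\mathcal E_t$ in $\overline\F_\ell^{\,H\times H}$, viewed as an affine space of dimension $b$.

\begin{lem}\label{generic}
Let $\kappa_0\subset\kappa$ be a field containing $\overline\F_\ell$. Let $(\delta,\xi)$ be a point over $\kappa$ with $\delta^\circ=\delta_0+E$, where $\delta_0$ is defined over $\kappa_0$ and $E\in\overline{\mathcal E}(\kappa)$. If $(E,\xi)$ has transcendence degree $b+k$ over $\kappa_0$, then $\overline G_t(\delta,\xi)\ne0$.
\end{lem}

\begin{proof}
A zero of $\overline G_t$ lifts to an integral zero of $G_t$ over $\Omega$, by Weierstrass preparation along a line on which $\overline G_t$ is not identically zero. By \eqref{vanish}, we would then obtain $a\in\Omega$ with $v(a-\zeta)>0$, and a primitive vector $x$, such that
\begin{equation}\label{solution}
\big(WM_t(a)W+\lambda^{t+2}\delta(a)\big)x=0,\qquad\xi\cdot x=0.
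\end{equation}
The residue field of $\overline\Q_\ell(a)$ has transcendence degree at most $1$ over $\overline\F_\ell$. This is the only way in which the unknown position of $a$ enters. Let $\kappa_1$ be the algebraic closure in $\kappa$ of the compositum of this residue field with $\kappa_0$.

Put $WM_t(a)W$ in Smith normal form over the valuation ring of $\overline\Q_\ell(a)$. Suppose that $r$ of the diagonal entries are divisible by $\lambda^{t+2}$. The corresponding right and left basis vectors reduce to bases of $r$-dimensional spaces $X$ and $Y$, defined over $\kappa_1$. Proposition \ref{spread} applies to every non-zero vector in these spaces. Reducing \eqref{solution}, we get $\overline x\in X$ and
\begin{equation}\label{incidence}
y^{\mathsf T}(\delta_0+E)\,\overline x=\mathcal B(y,\overline x)\quad\text{for all }y\in Y,\qquad\xi\cdot\overline x=0,
\end{equation}
for a bilinear form $\mathcal B$ defined over $\kappa_1$. Since $\xi$ is generic, $\overline x$ is not proportional to a vector over $\F_\ell$.

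We claim that for any $\overline x\in X$ with this last property, and any non-zero $y\in Y$, the functional $E\mapsto y^{\mathsf T}E\overline x$ is non-zero on $\overline{\mathcal E}$. We use Proposition \ref{digits}(b).
\begin{itemize}
\item Suppose that $\zeta$ is not special. Choose $i$ with $y_i\ne0$. As $\overline x$ has at least two non-zero coordinates, there is $j\ne i$ with $\overline x_j\ne0$, and we use $E_{ij}$.
\item Suppose that $\zeta^2=q$ and the functional vanishes. On the support of $\overline x$, the ratios $y_i/(c_i\overline x_i)$ are then pairwise opposite. There are at least three of them and $\ell$ is odd, so they are zero. The remaining equations force $y=0$.
\item Suppose that $\zeta=1$, so that $H=V$, and the functional vanishes. Then $\overline x$ is constant on $H\setminus\{i\}$ whenever $y_i\ne0$. There are at least three such $i$, so $\overline x$ is constant on $H$. It is then proportional to a vector over $\F_\ell$.
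\end{itemize}

So for each such $\overline x$, the system \eqref{incidence} imposes $r+1$ independent affine conditions on $(E,\xi)$. The line through $\overline x$ varies in a space of dimension $r-1$. Hence $(E,\xi)$ has transcendence degree at most $b+k-2$ over $\kappa_1$, and at most $b+k-1$ over $\kappa_0$. This is a contradiction.
\end{proof}

The lemma shows first that $\overline G_t$ depends only on $\delta^\circ$ and $\xi$. Otherwise, after specializing $(\delta^\circ,\xi)$ to a generic point, we could solve $\overline G_t=0$ for the other coefficients of $\delta$. It also shows that $\overline G_t$ does not vanish identically on any coset of $\overline{\mathcal E}$ over $\overline\F_\ell$.

Let $\varphi(\delta^\circ)$ be the order of vanishing of $\overline G_t$ at $\delta^\circ$, over the field $\F(\xi)$. By \eqref{mult}, $\Delta_{t+1}\le\varphi(\delta_t^\circ)$. Parametrize a coset of $\mathcal E_t$ by $\F_\ell^h$. Then $\overline G_t$ pulls back to a non-zero polynomial in $h$ variables of degree at most $\Delta_t$, and orders of vanishing can only increase.

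The Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that, for a non-zero polynomial of degree $\Delta$ in $h$ variables over a field and a finite subset $S$ of that field, the orders of vanishing at the points of $S^h$ sum to at most $\Delta|S|^{h-1}$. With $S=\F_\ell$, the mean of $\varphi$ on the coset is at most $\Delta_t/\ell$. This proves Proposition \ref{decay}. \qed

\end{document}
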